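\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint,mathrsfs,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sU}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[On least action Rayleigh-Taylor subsolutions]{On least action Rayleigh-Taylor subsolutions: a proof without regularization}
\author{Claude}
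\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gebhard, Hirsch and Kolumb\'an showed that the least action principle for one-dimensional subsolutions of the Euler-Boussinesq system leads to a degenerate elliptic problem with a partially regular minimizer, which induces infinitely many weak solutions. We give a short proof of their theorem, including all the listed properties of the minimizer, by testing the degenerate functional with explicit competitors. The proof needs no regularization, $\Gamma$-convergence or Young measures, and it replaces Savin's small perturbation theorem by a comparison with harmonic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Convex integration, brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DLS}, produces infinitely many oscillating weak solutions from a single averaged flow, called a subsolution. For the flat Rayleigh-Taylor interface this was carried out in \cite{GK,GKS}. Subsolutions are themselves far from unique, and Gebhard, Hirsch and Kolumb\'an \cite{GHK} examined whether one can be selected by minimizing the action. They considered the Boussinesq system
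\begin{equation}\label{eq:bou}
\partial_tv+\divv(v\otimes v)+\nabla p=-\rho gAe_n,\quad \divv v=0,\quad \partial_t\rho+\divv(\rho v)=0
\end{equation}
on $(0,T)\times\cD$, where $\cD=(0,1)^{n-1}\times(-L,L)$, $n\geq2$ and $g,A>0$, with the data
\begin{equation}\label{eq:data}
\rho(0,x)=\sign(x_n),\quad v(0,x)=0,\quad v\cdot\nu=0\text{ on }\partial\cD.
\end{equation}

A one-dimensional subsolution is described by a stream function $u$ on the rectangle $\Omega:=(0,T)\times(-L,L)$, whose coordinates $x_1,x_2$ are time and height. The averaged density is $\partial_2u$ and its flux is $-\partial_1u$. With $U_0(x_2):=L-|x_2|$, the problem derived in \cite{GHK} is to minimize
\begin{equation}\label{eq:action}
\cA(u):=\int_\Omega F(\nabla u)-V(x,u)\,dx
\end{equation}
over
\[
X:=\{u\in H^1(\Omega):u(\cdot,\pm L)=0,\ u(0,\cdot)=-U_0,\ u(T,\cdot)=U_0\}.
\]
The potential $V$ accounts for gravity and dissipation, and
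\begin{equation}\label{eq:F}
F(p):=\sup_{a\in\R}\Big(ap_1-\frac{a^2}{2}(1-p_2^2)\Big)=
\begin{cases}
\frac{p_1^2}{2(1-p_2^2)},&|p_2|<1,\\
0,&p=(0,\pm1),\\
+\infty,&\text{otherwise}.
\end{cases}
\end{equation}
We have built into $F$ the constraint $|\partial_2u|\leq1$, which \cite[Section 5.1]{GHK} includes in $X$. In rough form the main theorem of \cite{GHK} is the following.

\begin{theorem}\label{thm:intro}
Let $V$ satisfy the conditions of Section \ref{sec:problem}. Then $\cA$ has a minimizer $u\in X\cap\cC^0(\overline\Omega)$ which is $\cC^2$, with $\partial_1u>0$ and $|\partial_2u|<1$, on a nonempty open set $\Omega'$ whose components are simply connected. Almost everywhere else $\partial_1u=0$ and $|\partial_2u|\leq1$. Moreover, $\nabla u$ defines a one-dimensional subsolution, which gives rise to infinitely many weak solutions of \eqref{eq:bou}, \eqref{eq:data}.
\end{theorem}

We give a simpler proof of this theorem and of its detailed versions \cite[Theorems 3.1 and 8.1]{GHK}, which are Theorems \ref{thm:main} and \ref{thm:full} below. The original proof, the only one we know of, establishes properties of solutions to uniformly elliptic approximate problems and passes to the limit. We work with the minimizer itself. The degeneracy of $F$ then causes little difficulty, because our competitors are formed by taking minima, maxima and averages or by reparametrizing time, and these operations keep the action finite.

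Beyond basic analysis we quote two things, both of which are also used in \cite{GHK}: the interior estimates for linear uniformly elliptic equations and, for the last sentence of Theorem \ref{thm:intro}, the convex hull and plane waves from \cite{GK}. No result of \cite{GHK} is assumed.

\section{The degenerate variational problem}\label{sec:problem}

Our standing assumption on $V:\overline\Omega\times\R\to\R$, $(x,z)\mapsto V(x,z)$, is
\begin{equation}\tag{$\mathrm V_{\mathrm{reg}}$}\label{Vreg}
V\text{ and }\partial_zV\text{ are bounded and Lipschitz continuous.}
\end{equation}
The following conditions are imposed only where they are named:
\begin{gather}
\tag{$\mathrm V_{\mathrm{aut}}$}\label{Vaut}
V(x,z)=V(x_2,z),\\
\tag{$\mathrm V_{\mathrm{con}}$}\label{Vcon}
V(x,\cdot)\text{ is convex on }[-L,L],\\
\tag{$\mathrm V_{\mathrm{dis}}$}\label{Vdis}
V(x,z)=-gAz+f(x_2,z),\text{ where }\partial_zf>0\text{ for }|z|<U_0(x_2),\\
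\tag{$\mathrm V_{\mathrm{sup}}$}\label{Vsup}
\begin{gathered}
\textstyle\int_{-L}^LV(x_2,\varphi(x_2))\,dx_2\leq0\text{ for all continuous }\varphi\text{ with }|\varphi|\leq U_0,\\
\text{with equality for }\varphi=\pm U_0.
\end{gathered}
\end{gather}
Each of the five follows from the condition of the same name in \cite[Section 8]{GHK}.

\begin{theorem}\label{thm:main}
The functional $\cA$ has a minimizer in $X$. Every minimizer $u$ is continuous on $\overline\Omega$ and satisfies $|u|\leq U_0$ and $|\partial_2u|\leq1$ a.e. There is a nonempty open set $\Omega'\subset\Omega$ on which $u$ is $\cC^2$ with $\partial_1u\neq0$ and $|\partial_2u|<1$, and outside of which $\partial_1u=0$ a.e. Under \eqref{Vaut} every minimizer satisfies
\begin{equation}\label{eq:balance}
\frac{d}{dx_1}\int_{-L}^LF(\nabla u)+V(x_2,u)\,dx_2=0
\end{equation}
weakly on $(0,T)$, and some minimizer has $\partial_1u>0$ on $\Omega'$.
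\end{theorem}

For convex potentials the set $\Omega'$ has no holes, cf.\ \cite[Lemma 3.2]{GHK}.

\begin{lemma}\label{lem:holes}
Assume \eqref{Vaut}, \eqref{Vcon}, and let $u$ be a minimizer with $\partial_1u\geq0$. If $D\subset\Omega$ is open and $\partial D\subset\Omega'$, then $D\subset\Omega'$.
\end{lemma}

The integrand is smooth with positive definite Hessian only on the good set
\[
G:=\{p\in\R^2:p_1\neq0,\ |p_2|<1\},
\]
and the main task is to show that $u$ is regular near a Lebesgue point of $\nabla u$ with value in $G$. For finite convex integrands satisfying growth conditions, results of this kind go back to Anzellotti and Giaquinta \cite{AG}. Savin \cite{Savin} proved the regularity of small viscosity solutions to equations that are uniformly elliptic only near the origin, and Colombo and Figalli \cite{CF} used this idea for very degenerate functionals. In the plane, De Silva and Savin \cite{DS} treated gradients constrained to a polygon, and Lamy and Tione \cite{LT} recently localized the gradient of flat Lipschitz solutions for all continuous strictly monotone fields. The last two works concern equations without a right-hand side.

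In \cite{GHK} Savin's theorem is applied to regularized minimizers, after a correction obtained from the implicit function theorem. This requires a global extension of the regularized integrand, perturbed boundary data, a recovery sequence and a Young measure analysis of the limit. Our Section \ref{sec:regularity} follows De Giorgi's scheme of excess decay \cite{DG} instead. From \cite[Lemma 6.4]{GHK} we keep the idea of choosing a good circle and comparing with a barrier inside it. We apply it to the harmonic extension of a truncated Fourier series rather than to an affine function. The comparison then improves the flatness by itself, so neither a Harnack inequality nor a compactness argument is needed for the decay.

Section \ref{sec:existence} proves existence and monotonicity. Comparing a least minimizer with its translates is a known device, see for instance Mariconda and Treu \cite{MT}. Here it replaces the Hopf lemma and the spectral argument of \cite[Lemma 4.8]{GHK}. Section \ref{sec:further} proves Lemma \ref{lem:holes} by Stampacchia's truncation method \cite{St}, and \eqref{eq:balance} by the classical inner variation. Section \ref{sec:summary} collects the results, and Appendix \ref{sec:CI} contains the convex integration.

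\section{Existence and monotonicity}\label{sec:existence}

\subsection{The direct method}

\begin{lemma}\label{lem:exist}
The minimum of $\cA$ on $X$ is attained and finite, and the minimizers form a weakly compact subset of $H^1(\Omega)$. Every minimizer $u$ is continuous on $\overline\Omega$ with $|u|\leq U_0$ and $|\partial_2u|\leq1$ a.e. The function $b:=\partial_zV(\cdot,u)\in L^\infty(\Omega)\cap H^1(\Omega)$ satisfies
\begin{equation}\label{eq:VI}
\int_\Omega b\varphi\,dx\leq\int_\Omega F(\nabla u+\nabla\varphi)-F(\nabla u)\,dx\quad\text{for all }\varphi\in H^1_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $F$ is convex and lower semicontinuous, and $F(p)\geq(|p|^2-1)/2$. The potential term is bounded and continuous on $L^2(\Omega)$. Hence the sublevel sets of $\cA$ in $X$ are weakly compact. The competitor $-\cos(\pi x_1/T)U_0(x_2)$, cf.\ \cite[Lemma 4.5]{GHK}, has the bounded kinetic energy density $\pi^2U_0^2/(2T^2)$. This proves the first claim.

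Finite action forces $|\partial_2u|\leq1$ a.e. So the continuous curve $[0,T]\ni x_1\mapsto u(x_1,\cdot)\in L^2(-L,L)$ lies, for a.e.\ $x_1$, in the set of $1$-Lipschitz functions vanishing at $\pm L$. This set is compact in $\cC^0([-L,L])$. It is therefore closed in $L^2$, and the two topologies agree on it. Thus $u\in\cC^0(\overline\Omega)$ and $|u|\leq U_0$.

Finally, for $s\in(0,1)$ minimality and the convexity of $F$ give
\[
\int_\Omega V(x,u+s\varphi)-V(x,u)\,dx\leq s\int_\Omega F(\nabla u+\nabla\varphi)-F(\nabla u)\,dx.
\]
Dividing by $s$ and letting $s\to0$ yields \eqref{eq:VI}.
\end{proof}

\subsection{Autonomous potentials}

\begin{lemma}\label{lem:monotone}
Under \eqref{Vaut} there is a minimizer with $\partial_1u\geq0$.
\end{lemma}

\begin{proof}
By weak compactness we can choose a minimizer $u$ for which $\int_\Omega u\,dx$ is least. Extend it by $-U_0$ for $x_1<0$ and by $U_0$ for $x_1>T$, write $u^h(x):=u(x_1+h,x_2)$, and let $h>0$. At almost every point, the integrands of \eqref{eq:action} for $\min(u,u^h)$ and $\max(u,u^h)$ have the same sum as those for $u$ and $u^h$. Integrate this identity over $(-h,T)\times(-L,L)$. Since $|u|\leq U_0$, the minimum equals $u$ for $x_1\leq0$ and the maximum equals $u^h$ for $x_1\geq T-h$. Cancelling these parts and translating, we obtain
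\[
\cA\big(\min(u,u^h)\big)+\cA\big(\max(u^{-h},u)\big)=2\cA(u).
\]
Both functions on the left belong to $X$, again because $|u|\leq U_0$, so both are minimizers. The choice of $u$ gives $\min(u,u^h)=u$, that is, $u\leq u^h$.
\end{proof}

\section{Partial regularity at good points}\label{sec:regularity}

Let $u$ be any minimizer. We define $\Omega'$ as the union of all open discs in $\Omega$ on which $\nabla u$ takes its values a.e.\ in some compact convex subset of $G$. The aim of this section is the following statement.

\begin{proposition}\label{prop:good}
The function $u$ is $\cC^2$ on $\Omega'$. If $x_0\in\Omega$ and $\bar p\in G$ satisfy $\fint_{B_r(x_0)}|\nabla u-\bar p|^2\,dx\to0$ as $r\to0$, then $x_0\in\Omega'$.
\end{proposition}

Since $F(\nabla u)$ is finite a.e., the hypothesis holds at almost every point where $\partial_1u\neq0$. Hence $\partial_1u=0$ a.e.\ outside $\Omega'$, and $\Omega'\neq\emptyset$ because $u(0,\cdot)\neq u(T,\cdot)$. Together with Section \ref{sec:existence}, this gives all of Theorem \ref{thm:main} except \eqref{eq:balance}.

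The second claim of the proposition rests on two lemmas. Fix $\bar p\in G$, put $R:=D^2F(\bar p)^{1/2}$, and replace $u(x)$, $b(x)$, $F(p)$, $\bar p$, $\Omega$ by $u(Rx)$, $b(Rx)$, $F(R^{-1}p)$, $R\bar p$, $R^{-1}\Omega$. This preserves \eqref{eq:VI}, Lebesgue points, and the convexity and quadratic coercivity of $F$, and it achieves
\[
D^2F(\bar p)=\id.
\]
Choose $\delta_0>0$ such that $F$ is smooth with $\frac12\id\leq D^2F\leq2\id$ on $\overline{B_{2\delta_0}(\bar p)}$. Then for some $\lambda>0$
\begin{equation}\label{eq:tangent}
F(q)-F(p)-\nabla F(p)\cdot(q-p)\geq\lambda|q-p|^2\quad\text{for }|p-\bar p|\leq\delta_0,\ q\in\R^2.
\end{equation}
Indeed, Taylor's formula and convexity show that the left-hand side is at least $\frac14\min\{|q-p|^2,\delta_0|q-p|\}$. This suffices for $q$ in a bounded set, and coercivity takes care of large $q$.

The first lemma will serve both as a comparison principle and as a Caccioppoli inequality. We write
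\[
\cL\psi:=\divv(\nabla F(\nabla\psi))+b=D^2F(\nabla\psi):D^2\psi+b.
\]

\begin{lemma}\label{lem:compare}
Let $B\subset\Omega$ be a disc and let $\psi\in\cC^2(\overline B)$ satisfy $|\nabla\psi-\bar p|\leq\delta_0$. Let $\varphi$ be either $\max(u-\psi,0)$ or $\min(u-\psi,0)$, and suppose that $\varphi=0$ on $\partial B$. Then
\[
\lambda\int_B|\nabla\varphi|^2\,dx\leq\int_B\varphi\,\cL\psi\,dx.
\]
\end{lemma}

\begin{proof}
On $\{\varphi\neq0\}$ we have $u-\varphi=\psi$. So \eqref{eq:VI} for $-\varphi$ and \eqref{eq:tangent} give
\[
\int_Bb\varphi\,dx\geq\int_{B\cap\{\varphi\neq0\}}F(\nabla u)-F(\nabla\psi)\,dx\geq\int_B\nabla F(\nabla\psi)\cdot\nabla\varphi+\lambda|\nabla\varphi|^2\,dx.
\]
Now integrate by parts.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,\frac18)$ and $\delta>0$ with the following property. If $|p-\bar p|\leq\delta$, $0<\eps\leq\delta$, $r\leq\eps^2$, $B_r(y)\subset\Omega$ and
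\[
\fint_{B_r(y)}|\nabla u-p|^2\,dx\leq\eps^2,
\]
then there is $q\in\R^2$ with $|q-p|\leq4\eps$ and $\fint_{B_{\theta r}(y)}|\nabla u-q|^2\,dx\leq(\eps/2)^2$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $F$, $\bar p$ and $\|\partial_zV\|_\infty$, while $C_\theta$ may also depend on $\theta$. We take $\delta$ small depending on these quantities. Passing to $u(y+rx)/r$ and $rb(y+rx)$, we may assume that $B_r(y)=B_1$ and $|b|\leq C\eps^2$.

\emph{Step 1. A harmonic polynomial.} The function $w:=(u-p\cdot x)/\eps$ satisfies
\[
\int_{1/2}^1\int_0^{2\pi}|\partial_\vartheta w(se^{i\vartheta})|^2\,d\vartheta\,\frac{ds}{s}\leq\int_{B_1}|\nabla w|^2\,dx\leq\pi.
\]
Hence for some $s\in(\frac12,1)$ we have $w(se^{i\vartheta})=\sum_{k\in\mathbb Z}c_ke^{ik\vartheta}$ with $\sum k^2|c_k|^2\leq1$. Let $N:=\lceil2\theta^{-4}\rceil$ and
\[
P(x):=c_0+2\operatorname{Re}\sum_{k=1}^Nc_k\Big(\frac{x_1+ix_2}{s}\Big)^k.
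\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:circle}
|w-P|\leq\sum_{|k|>N}|c_k|\leq(2/N)^{1/2}\leq\theta^2\quad\text{on }\partial B_s.
\end{equation}
From $|kc_k|\leq1$ we get $|\nabla P|+|D^2P|\leq C_\theta$ on $B_1$, and also the bounds
\begin{equation}\label{eq:P}
|\nabla P(0)|\leq4,\qquad|D^2P|\leq8\sum_{k\geq2}(k-1)2^{2-k}=32\quad\text{on }B_{1/4},
\end{equation}
which do not depend on $\theta$. Here matrices carry the operator norm.

\emph{Step 2. Barriers.} Set $\psi_\pm:=p\cdot x+\eps P\pm\eps\theta^2(2-|x|^2)$. By \eqref{eq:circle}, $\psi_-\leq u\leq\psi_+$ on $\partial B_s$. In $B_s$ we have $|\nabla\psi_\pm-\bar p|\leq C_\theta\delta\leq\delta_0$, and so $|D^2F(\nabla\psi_\pm)-\id|\leq C_\theta\delta$. Moreover $|D^2\psi_\pm|\leq C_\theta\eps$ and $\Delta\psi_\pm=\mp4\eps\theta^2$. For small $\delta$ it follows that
\[
\pm\cL\psi_\pm\leq\eps(-4\theta^2+C_\theta\delta)\leq0.
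\]
Lemma \ref{lem:compare} shows that $\max(u-\psi_+,0)$ and $\min(u-\psi_-,0)$ vanish in $B_s$. Thus $|w-P|\leq2\theta^2$ there. With $q:=p+\eps\nabla P(0)$ and $\ell(x):=\eps P(0)+q\cdot x$, Taylor's formula and \eqref{eq:P} yield
\[
|q-p|\leq4\eps,\qquad|u-\ell|\leq M\eps\theta^2\quad\text{on }\overline{B_{2\theta}},\qquad M:=66.
\]

\emph{Step 3. Back to the gradient.} On $B_{2\theta}$ consider $\psi:=\ell+M\eps(|x|^2-2\theta^2)$ and $\varphi:=\max(u-\psi,0)$. By Step 2, $\varphi$ vanishes on $\partial B_{2\theta}$, is positive in $B_\theta$, and is at most $3M\eps\theta^2$. Also $|\nabla\psi-q|\leq4M\eps\theta$, so that $|\nabla\psi-\bar p|\leq\delta_0$ and $\cL\psi\leq C\eps$. Lemma \ref{lem:compare} gives
\[
\lambda\int_{B_\theta}|\nabla u-\nabla\psi|^2\,dx\leq C\eps^2\theta^2|B_{2\theta}|.
\]
Therefore $\fint_{B_\theta}|\nabla u-q|^2\,dx\leq C\theta^2\eps^2$. We first fix $\theta$ with $C\theta^2\leq\frac14$, and then $\delta$.
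\end{proof}

To pass from gradient bounds to $\cC^2$ regularity we use the De Giorgi-Nash and Schauder estimates \cite[Theorems 8.24 and 8.32]{GT}. Let $v\in H^1\cap L^\infty$ solve $\divv(a\nabla v)=\beta\in L^\infty$ weakly on a disc, with $a$ measurable, symmetric and $\Lambda^{-1}\id\leq a\leq\Lambda\id$. Then on any smaller concentric disc $\|v\|_{\cC^{0,\alpha}}\leq C(\|v\|_\infty+\|\beta\|_\infty)$, where $\alpha\in(0,1)$ and $C$ depend only on $\Lambda$ and the discs. If $a\in\cC^{0,\alpha}$ and $v\in\cC^{1,\alpha}$, the same bound holds for $\|v\|_{\cC^{1,\alpha}}$, with $C$ depending also on $\|a\|_{\cC^{0,\alpha}}$. For a unit vector $\xi$ and $h>0$ we write
\[
\partial_\xi^hu:=\frac{u(\cdot+h\xi)-u}{h}.
\]

\begin{proof}[Proof of Proposition \ref{prop:good}]
We begin with the second claim, in the normalized coordinates. Given $0<\eps\leq\delta/8$, choose $r\leq\eps^2$ such that $B_{2r}(x_0)\subset\Omega$ and $\fint_{B_{2r}(x_0)}|\nabla u-\bar p|^2\,dx\leq\eps^2/4$. For every $y\in B_r(x_0)$ Lemma \ref{lem:decay} applies to $B_r(y)$ with $p=\bar p$. As $\theta^jr\leq(2^{-j}\eps)^2$, it can be iterated, and it produces vectors $q^{(j)}$ with
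\[
|q^{(j)}-\bar p|\leq8\eps(1-2^{-j})\leq\delta,\qquad\fint_{B_{\theta^jr}(y)}|\nabla u-q^{(j)}|^2\,dx\leq(2^{-j}\eps)^2.
\]
Hence $|\nabla u(y)-\bar p|\leq8\eps$ at every Lebesgue point $y\in B_r(x_0)$. Since $\eps$ can be arbitrarily small and $G$ is open, $x_0\in\Omega'$.

The first claim is classical. On a disc where $\nabla u$ lies in a compact convex subset of $G$, both $u$ and $b$ are Lipschitz, and \eqref{eq:VI} implies $\divv(\nabla F(\nabla u))=-b$. On a smaller disc we thus have
\[
\divv(a_h\nabla\partial_\xi^hu)=-\partial_\xi^hb,\qquad a_h:=\int_0^1D^2F(\nabla u+sh\nabla\partial_\xi^hu)\,ds.
\]
The functions $\partial_\xi^hu$, $\partial_\xi^hb$ and the ellipticity constant of $a_h$ are bounded independently of $h$. The first linear estimate shows that $u$ is locally $\cC^{1,\alpha}$. Then the $a_h$ are locally bounded in $\cC^{0,\alpha}$, and the second estimate shows that $u$ is locally $\cC^{2,\alpha}$.
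\end{proof}

\section{Further properties}\label{sec:further}

From now on $F$ and $u$ are again written in the original coordinates.

\subsection{Absence of holes in \texorpdfstring{$\Omega'$}{the regular set}}

In \cite[Section 7.1]{GHK}, Lemma \ref{lem:holes} is deduced from a minimum principle for $\partial_1u$, which corresponds to Step 2 below. Combined with Proposition \ref{prop:good}, a positive lower bound for $\partial_1u$ puts almost every point of $D$ into $\Omega'$. We add Step 3 in order to reach every point.

For $\tau:=1-p_2^2\in(0,1]$ and $\eta\in\R^2$ a computation gives
\[
D^2F(p)\eta\cdot\eta=\frac1\tau\Big(\eta_1+2p_2\frac{p_1\eta_2}{\tau}\Big)^2+\Big(\frac{p_1\eta_2}{\tau}\Big)^2\geq\max\Big\{\frac{\eta_1^2}{5},\frac{p_1^2\eta_2^2}{\tau^2}\Big\},
\]
where the bound $\eta_1^2/5$ comes from the Cauchy-Schwarz inequality. A convex function $\phi:[0,1]\to\R$ with $\phi''\geq a$ on $(0,1)$ satisfies $\phi(0)+\phi(1)-2\phi(\frac12)\geq a/4$. Hence, if $F(p)$ and $F(q)$ are finite,
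\begin{equation}\label{eq:gap1}
\Gamma(p,q):=F(p)+F(q)-2F\Big(\frac{p+q}2\Big)\geq\frac{(p_1-q_1)^2}{20}.
\end{equation}
If moreover $p_1,q_1\geq c>0$, and $\tau(p,q)\in(0,1]$ denotes the maximum of $\tau$ on the segment $[p,q]$, then
\begin{equation}\label{eq:gap2}
\Gamma(p,q)\geq\frac{c^2(p_2-q_2)^2}{4\tau(p,q)^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:holes}]
Let $N\subset\Omega'$ be a compact neighborhood of $\partial D$. Choose $c\in(0,1)$ such that $c\leq\partial_1u\leq1/c$ and $|\partial_2u|\leq1-c$ on $N$.

\emph{Step 1. Averaging with a translate.} Let $\xi$ be a unit vector and $k\geq\max_N\partial_\xi u$. For small $h>0$ we have $D+h\xi\subset D\cup N$, and $w:=(\partial_\xi^hu-k)_+$ vanishes near $\partial D$. We restrict $w$ to $D$ and extend it by zero. Add the inequalities \eqref{eq:VI} for $\varphi=\frac h2w$ and $\varphi=-\frac h2w(\cdot-h\xi)$, after translating the variable in the second one. On $S:=\{w>0\}$ both perturbed gradients equal the midpoint of $\nabla u$ and $\nabla u(\cdot+h\xi)$. Therefore
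\begin{equation}\label{eq:translate}
\int_S\Gamma\big(\nabla u,\nabla u(\cdot+h\xi)\big)\,dx\leq\frac{h^2}{2}\int_Dw\,\partial_\xi^hb\,dx.
\end{equation}
On $S$ the two arguments of $\Gamma$ differ by $h\nabla w$.

\emph{Step 2. The lower bound.} Take $\xi=(-1,0)$ and $k=-c$. By \eqref{Vaut}, \eqref{Vcon} and $\partial_1u\geq0$, the function $b$ is nondecreasing in $x_1$, so $\partial_\xi^hb\leq0$. Then \eqref{eq:translate} and \eqref{eq:gap1} give $\partial_1w=0$, hence $w=0$. Letting $h\to0$ we find $\partial_1u\geq c$ a.e.\ in $D\cup N$. In particular $|\partial_2u|<1$ a.e.\ there.

\emph{Step 3. The upper bounds.} Let $\xi$ and $k$ be as in Step 1, and put $\tau_h:=\tau(\nabla u,\nabla u(\cdot+h\xi))$. Since $\|\partial_\xi^hb\|_{L^2(D)}\leq\|\nabla b\|_{L^2(\Omega)}$, \eqref{eq:gap1}--\eqref{eq:translate} imply
\[
\|\partial_1w\|_{L^2(S)}^2+\|\partial_2w/\tau_h\|_{L^2(S)}^2\leq C\|w\|_{L^2},
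\]
with $C$ independent of $\xi$, $k$ and $h$. By Gagliardo's inequality and Cauchy-Schwarz,
\[
\|w\|_{L^2}^2\leq\|\partial_1w\|_{L^1}\|\partial_2w\|_{L^1}\leq C|S|^{1/2}\|\tau_h\|_{L^2(S)}\|w\|_{L^2},
\]
and so $\int_Dw\,dx\leq C|S|\,\|\tau_h\|_{L^2(S)}$.

Fix $k_0\geq\max_N\partial_\xi u$ and $\gamma>0$ such that $1-(\partial_2u)^2\leq\gamma$ on $\{\partial_\xi u\geq k_0\}$. Set $\mu(k):=|D\cap\{\partial_\xi u\geq k\}|$. Along a sequence $h\to0$ we have $\partial_\xi^hu\to\partial_\xi u$ and $\tau_h\to1-(\partial_2u)^2$ a.e.\ in $D$. Fatou's lemma, applied to both sides, gives
\[
\Phi(k):=\int_D(\partial_\xi u-k)_+\,dx\leq C\gamma\,\mu(k)^{3/2}\quad\text{for }k\geq k_0.
\]
The function $\Phi$ is Lipschitz with $\Phi'=-\mu$ a.e. Thus $(\Phi^{1/3})'\leq-\frac13(C\gamma)^{-2/3}$ as long as $\Phi>0$, and $\Phi$ vanishes at $k_0+3(C\gamma)^{2/3}\Phi(k_0)^{1/3}$. Consequently
\[
\partial_\xi u\leq k_0+3C\gamma\,\mu(k_0)^{1/2}\quad\text{a.e.\ in }D.
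\]
The choice $\xi=(1,0)$, $k_0=1/c$, $\gamma=1$ bounds $\partial_1u$ from above. For $\xi=(0,\pm1)$ we take $k_0\in[1-c,1)$ and $\gamma=2(1-k_0)$. By Step 2, $\mu(k_0)\to0$ as $k_0\to1$, so the right-hand side is less than $1$ for $k_0$ close to $1$. Hence on $D$ the gradient $\nabla u$ lies a.e.\ in a compact rectangle contained in $G$, and so $D\subset\Omega'$.
\end{proof}

Apply the lemma to the interior of a Jordan curve in $\Omega'$, which lies in $\Omega$ by convexity. It shows that each component of $\Omega'$ contains the interiors of its Jordan curves, and is therefore simply connected.

\subsection{Energy balance}\label{sec:energy}

For the rest of this section we assume \eqref{Vaut} and set
\[
E_{kin}(t):=\int_{-L}^LF(\nabla u(t,x_2))\,dx_2,\qquad E_V(t):=\int_{-L}^LV(x_2,u(t,x_2))\,dx_2.
\]
For $\chi\in\cC_c^\infty(0,T)$ and small $|s|$, define $u_s\in X$ by $u_s(t+s\chi(t),x_2):=u(t,x_2)$. As $F$ is $2$-homogeneous in $p_1$,
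\[
\cA(u_s)=\int_0^T\frac{E_{kin}}{1+s\chi'}-(1+s\chi')E_V\,dt.
\]
The derivative at $s=0$ vanishes, that is, $\int_0^T(E_{kin}+E_V)\chi'\,dt=0$. So there is a constant $E$ with
\begin{equation}\label{eq:E}
E_{kin}+E_V=E\quad\text{a.e.\ on }(0,T).
\end{equation}
This is \eqref{eq:balance}, and the proof of Theorem \ref{thm:main} is complete. If \eqref{Vdis} holds and $\partial_1u\geq0$, the chain rule and $|u|\leq U_0$ turn \eqref{eq:E} into
\begin{equation}\label{eq:dissipation}
\frac{d}{dx_1}\int_{-L}^LF(\nabla u)-gAu\,dx_2=-\int_{-L}^L\partial_zf(x_2,u)\,\partial_1u\,dx_2\leq0.
\end{equation}

\subsection{Attainment of the boundary data}\label{sec:traces}

The computations in this subsection and the next are essentially those of \cite[Sections 7.3 and 7.4]{GHK}. For a.e.\ $x_1$ the bound $|\partial_2u|\leq1$ gives
\[
\int_{-L}^L|\partial_2u\mp\sign x_2|\,dx_2=\int_{-L}^L1\mp\sign(x_2)\partial_2u\,dx_2=2\big(L\pm u(x_1,0)\big).
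\]
Since $1-(\partial_2u)^2\leq2|\partial_2u\mp\sign x_2|$, it follows that
\[
\Big(\int_{-L}^L|\partial_1u|\,dx_2\Big)^2\leq2E_{kin}\int_{-L}^L1-(\partial_2u)^2\,dx_2\leq8E_{kin}\big(L\pm u(x_1,0)\big).
\]
Now $E_{kin}$ is bounded by \eqref{eq:E}, and $u$ is continuous with $u(0,0)=-L$, $u(T,0)=L$. Therefore
\begin{equation}\label{eq:trace1}
\begin{aligned}
\esslim_{x_1\to0}\int_{-L}^L|\partial_1u|+|\partial_2u-\sign x_2|\,dx_2&=0,\\
\esslim_{x_1\to T}\int_{-L}^L|\partial_1u|+|\partial_2u+\sign x_2|\,dx_2&=0.
\end{aligned}
\end{equation}
If $\partial_1u\geq0$, then $\int_0^T|\partial_1u|\,dx_1=2U_0(x_2)$ for a.e.\ $x_2$, and so
\begin{equation}\label{eq:trace2}
\esslim_{x_2\to\pm L}\int_0^T|\partial_1u|\,dx_1=0.
\end{equation}
Averaging over thin strips along $\partial\Omega$ gives the form in which these limits are stated in \cite{GHK}.

\subsection{Initial and final kinetic energy}\label{sec:jump}

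Assume also \eqref{Vsup}. The continuous function $E_V$ is then nonpositive and vanishes at $0$ and $T$. By \eqref{eq:E}, $E_{kin}$ has the essential limit $E$ at both ends, and
\[
TE=\int_0^TE_{kin}+E_V\,dt\leq\int_0^TE_{kin}-E_V\,dt=\cA(u).
\]
Let $c_1$ be the minimal action for the final time $1$. If $T\geq1$, a minimizer for the final time $1$, continued by $U_0$, belongs to $X$ and has action $c_1$. Thus $\cA(u)\leq c_1$ and
\begin{equation}\label{eq:jump}
\esslim_{t\to0}E_{kin}(t)=\esslim_{t\to T}E_{kin}(t)\leq\frac{c_1}{T}.
\end{equation}

\section{Summary and further questions}\label{sec:summary}

Applied to the minimizer from Lemma \ref{lem:monotone}, Sections \ref{sec:existence}--\ref{sec:further} prove \cite[Theorem 8.1]{GHK}:

\begin{theorem}\label{thm:full}
If $V$ satisfies the five conditions of Section \ref{sec:problem}, then $\cA$ has a minimizer $u\in X$ such that
\begin{enumerate}[a)]
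\item $u\in\cC^0(\overline\Omega)$, $|u|\leq U_0$, and $\partial_1u\geq0$, $|\partial_2u|\leq1$ a.e.;
\item $u$ is $\cC^2$ with $\partial_1u>0$, $|\partial_2u|<1$ on a nonempty open set $\Omega'$ with simply connected components, and $\partial_1u=0$ a.e.\ outside $\Omega'$;
\item $\nabla u$ attains its boundary values in the sense of \eqref{eq:trace1} and \eqref{eq:trace2};
\item the dissipation law \eqref{eq:dissipation} holds weakly on $(0,T)$;
\item \eqref{eq:jump} holds for $T\geq1$, with $c_1$ independent of $T$.
\end{enumerate}
\end{theorem}

\subsection{The induced Boussinesq subsolution}\label{sec:subsolution}

Let $Z$ be the space of tuples $z=(\rho,v,m,\sigma)$ with $\rho\in\R$, $v,m\in\R^n$ and $\sigma$ a symmetric trace-free $n\times n$ matrix. The linear system associated with \eqref{eq:bou} is
\begin{equation}\label{eq:linear}
\partial_tv+\divv\sigma+\nabla p=-\rho gAe_n,\quad\divv v=0,\quad\partial_t\rho+\divv m=0,
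\end{equation}
with the data \eqref{eq:data} and $m\cdot\nu=0$ on $\partial\cD$. In both systems the first equation is tested with divergence-free fields in $\cC_c^\infty([0,T)\times\cD)$, so that the pressure is only a distribution. The other two are tested with functions in $\cC_c^\infty([0,T)\times\overline\cD)$.

Given scalar functions $e_0,e_1$ of $y=(t,x)$, let $K_y\subset Z$ be defined by
\[
|\rho|=1,\quad m=\rho v,\quad v\otimes v-\sigma=(e_0+\rho e_1)\id,
\]
and $U_y\subset Z$ by
\begin{gather*}
|\rho|<1,\qquad\frac{|m\pm v|^2}{n(1\pm\rho)^2}<e_0\pm e_1,\\
\lambda_{\max}\Big(\frac{(m-\rho v)\otimes(m-\rho v)}{1-\rho^2}+v\otimes v-\sigma\Big)<e_0+\rho e_1.
\end{gather*}
As in \cite[Section 8.1]{GHK}, subsolutions in Theorem \ref{thm:intro} are allowed to have mixed resting regions. This means the following.

\begin{definition}
A weak solution $z\in L^\infty\times L^2\times L^2\times L^1$ of \eqref{eq:linear} with the above data is a subsolution with respect to $e_0,e_1$, with open mixing zone $\sU$, if
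\begin{enumerate}[(i)]
\item $e_0+\rho e_1$ and $(1-\rho^2)e_1$ are integrable, and $\rho e_1\leq0$;
\item on $\sU$ the functions $z,e_0,e_1$ are continuous and $z(y)\in U_y$;
\item at a.e.\ $y\notin\sU$ either $z(y)\in K_y$, or $|\rho|<1$ and $v,m,\sigma,e_0,e_1$ vanish.
\end{enumerate}
It is one-dimensional if it depends only on $(t,x_n)$, $v=0$ and $m$ is parallel to $e_n$.
\end{definition}

We use the formulas of \cite[Section 2.3]{GHK}. Evaluate the minimizer of Theorem \ref{thm:full} at $(t,x_n)$ and put
\[
\rho:=\partial_2u,\quad v:=0,\quad m:=-\partial_1u\,e_n,\quad\sU:=\{(t,x)\in(0,T)\times\cD:(t,x_n)\in\Omega'\}.
\]
Let $\tilde e>0$ be any continuous integrable function on $\Omega'$. Outside $\sU$ set $\sigma$, $e_0$, $e_1$ equal to zero, and on $\sU$ define them by
\[
\sigma:=\frac{|m|^2}{1-\rho^2}\Big(e_n\otimes e_n-\frac1n\id\Big),\qquad e_0\pm e_1:=\frac{|m|^2}{n(1\pm\rho)^2}+\tilde e.
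\]
On $\sU$ we have $|m|^2/(1-\rho^2)=2F(\nabla u)\in L^1$, and
\[
e_0+\rho e_1=\frac2nF(\nabla u)+\tilde e,\qquad(1-\rho^2)e_1=-\frac4n\rho F(\nabla u).
\]
This gives $\sigma\in L^1$ and (i). The matrix in the definition of $U_y$ equals $\frac2nF(\nabla u)\id$, so (ii) holds. Property (iii) follows from Theorem \ref{thm:full} a), b). The first equation in \eqref{eq:linear} holds with $p=-\sigma_{nn}-gAu$. Finally, for $\varphi\in\cC^\infty(\overline\Omega)$ the boundary values of $u$ give
\[
\int_\Omega\partial_2u\,\partial_1\varphi-\partial_1u\,\partial_2\varphi\,dx=-\int_{-L}^L\sign(x_2)\big(\varphi(0,x_2)+\varphi(T,x_2)\big)\,dx_2.
\]
Applied to horizontal averages of test functions, this is the continuity equation with its data. So $z$ is a one-dimensional subsolution, and Theorem \ref{thm:CI} completes the proof of Theorem \ref{thm:intro}.

\subsection{Open questions}

Our argument does not decide the questions raised in \cite[Section 8.2]{GHK}, such as whether minimizers are unique and whether $|\partial_2u|=1$ a.e.\ outside $\Omega'$. It does show that continuity, partial regularity and the energy balance hold for every minimizer, and not only for limits of regularized ones.

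\appendix
\section{The convex integration}\label{sec:CI}

The convex integration theorem of \cite{GK} requires bounded $e_0,e_1$, which we do not know here. In \cite[Appendix B]{GHK} this is overcome by a recursion over growing sets, together with two lemmas on integrability. We instead treat disjoint cubes independently and add the results.

\begin{theorem}\label{thm:CI}
Let $z=(\rho,0,m,\sigma)$ be the subsolution of Section \ref{sec:subsolution}, and let $\delta\in\cC^0([0,T])$ be positive on $(0,T]$. There are infinitely many weak solutions $(\rho_{sol},v_{sol})\in L^\infty\times L^2$ of \eqref{eq:bou}, \eqref{eq:data} which equal $(\rho,0)$ outside $\sU$, satisfy $|\rho_{sol}|=1$ and $|v_{sol}|^2=n(e_0+\rho_{sol}e_1)$ a.e.\ on $\sU$, and obey
\begin{equation}\label{eq:error}
\Big|\int_\cD\phi\,(\rho_{sol}-\rho)\,dx\Big|\leq\delta(t)\quad\text{for a.e.\ }t\text{ and }\phi\in\big\{\tfrac n2e_1,\ gAx_n\big\}.
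\end{equation}
A sequence of them converges to $(\rho,0)$ weakly in $L^2$.
\end{theorem}

We quote the following combination of the convex hull formula, the long segments in the wave cone and the localized plane waves of \cite{GK}.

\begin{proposition}[{\cite[Section 3]{GK}}]\label{prop:waves}
There is $\kappa>0$ with the following property. Let $K$, $U$ be the sets of Section \ref{sec:subsolution} for constants $e_0>|e_1|$. Then $U$ is the interior of the convex hull of $K$. For each $\bar z\in U$ there is a compact set $\Sigma\subset U$ such that every ball $B\subset\R^{1+n}$ carries a sequence of solutions $\zeta_k\in\cC_c^\infty(B;Z)$ of \eqref{eq:linear} with
\[
\bar z+\zeta_k\in\Sigma,\qquad\zeta_k\rightharpoonup0\text{ in }L^2,\qquad\fint_B|\zeta_k|^2\,dy\geq\kappa\dist(\bar z,K)^2.
\]
\end{proposition}

The radius of $B$ plays no role here. Rescaling only changes the coefficient $gA$, and the gravity term is absorbed by a corrector that tends to zero uniformly. The next lemma is the usual Baire category argument, cf.\ \cite{DLS,GK}.

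\begin{lemma}\label{lem:cube}
For every open cube $Q\subset\subset\sU$ there is a bounded sequence $\zeta_k\in L^\infty(\R^{1+n};Z)$ of weak solutions of \eqref{eq:linear} in $\R^{1+n}$, vanishing outside $Q$, such that $\zeta_k\rightharpoonup0$ in $L^2$ and $(z+\zeta_k)(y)\in K_y$ for a.e.\ $y\in Q$.
\end{lemma}

\begin{proof}
Let $Y_0$ be the set of solutions $\zeta\in\cC_c^\infty(Q;Z)$ of \eqref{eq:linear} with $(z+\zeta)(y)\in U_y$ on $Q$. It contains $0$ and is bounded in $L^\infty$, so its weak $L^2$ closure $Y$ is compact and metrizable. The $L^2$ norm is lower semicontinuous on $Y$, hence its points of continuity are dense by Baire's theorem. It suffices to show that
\[
J(\zeta):=\int_Q\dist\big((z+\zeta)(y),K_y\big)^2\,dy
\]
vanishes at each such point $\zeta$. Note that every sequence in $Y$ converging weakly to $\zeta$ converges strongly.

Let $Y_0\ni\zeta_j\rightharpoonup\zeta$. For $y_0\in Q$ apply Proposition \ref{prop:waves} to $\bar z=(z+\zeta_j)(y_0)\in U_{y_0}$. By continuity, on all small balls around $y_0$ we have $(z+\zeta_j)(y)-\bar z+\Sigma\subset U_y$, and the integrand of $J(\zeta_j)$ is at most twice its positive value at $y_0$. By Vitali's theorem, finitely many disjoint balls of this kind carry at least half of $J(\zeta_j)$. Adding waves of large index on these balls gives $\zeta_j'\in Y_0$ with $\zeta_j'\rightharpoonup\zeta$ and
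\[
\|\zeta_j'-\zeta_j\|_{L^2}^2\geq\frac\kappa4J(\zeta_j).
\]
Both sequences converge strongly to $\zeta$, and so $J(\zeta)=\lim_jJ(\zeta_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CI}]
Let $\rho_k$ be the first component of $\zeta_k$ in Lemma \ref{lem:cube}. For smooth $\phi$ the functions $t\mapsto\int\phi\rho_k\,dx$ are uniformly Lipschitz by the continuity equation. They tend to zero weakly, and hence in $L^\infty(0,T)$. By uniform approximation, this convergence holds for all $\phi\in\cC^0(\overline Q)$.

Up to a null set, $\sU$ is a disjoint union of open cubes $Q_j\subset\subset\sU$, $j\geq1$. On each $\overline{Q_j}$ the function $\delta(t)$ has a positive minimum. So every sufficiently late member $\zeta^j$ of the sequence for $Q_j$ has a first component $\rho^j$ with
\begin{equation}\label{eq:errorj}
\Big|\int_\cD\phi\rho^j\,dx\Big|\leq2^{-j}\delta(t)\quad\text{for a.e.\ }t\text{ and }\phi\in\big\{\tfrac n2e_1,\ gAx_n\big\}.
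\end{equation}
Put $z_{sol}:=z+\sum_j\zeta^j$. For a.e.\ $y\in\sU$ we have $z_{sol}(y)\in K_y$, and taking the trace gives $|v_{sol}|^2=n(e_0+\rho_{sol}e_1)$. Integrating over each cube and using \eqref{eq:errorj}, we obtain
\begin{equation}\label{eq:L2}
\int_\sU|v_{sol}|^2\,dy\leq n\int_\sU e_0+\rho e_1\,dy+2\int_0^T\delta\,dt<\infty.
\end{equation}
Almost everywhere, also outside $\sU$, we have $m_{sol}=\rho_{sol}v_{sol}$, and $\sigma_{sol}$ is the trace-free part of $v_{sol}\otimes v_{sol}$. Hence $z_{sol}\in L^1$, and since the cubes are disjoint, the series converges in $L^1$. Therefore $z_{sol}$ solves \eqref{eq:linear} with the same data as $z$, and $(\rho_{sol},v_{sol})$ solves \eqref{eq:bou}, \eqref{eq:data}.

The function $e_1(\rho_{sol}-\rho)=\frac1n|v_{sol}|^2-(e_0+\rho e_1)$ is integrable. So \eqref{eq:errorj} can be summed over $j$ for a.e.\ $t$, which gives \eqref{eq:error}.

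Finally, take later and later members on all cubes. The resulting solutions are bounded in $L^2$ by \eqref{eq:L2}, and they converge weakly to $(\rho,0)$ on each cube, hence on $(0,T)\times\cD$. Since $|\rho|<1=|\rho_{sol}|$ a.e.\ on $\sU\neq\emptyset$, infinitely many of them are distinct.
\end{proof}

\end{document}
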